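\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\z}{\text{--}}

\begin{document}

\title{Cubic Planar Hypohamiltonian $K_2$-Hamiltonian Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goedgebeur, Renders, Wiener, and Zamfirescu described exponentially many non-hamiltonian planar graphs which become hamiltonian when any vertex, or any two adjacent vertices, are deleted. They left open whether such a graph can be cubic. We show that cubic examples exist for every sufficiently large even order $n$, and that there are $2^{\Theta(n)}$ of them. For $n\equiv136\pmod{150}$ this remains true among cyclically $5$-edge-connected graphs. We also prove that every planar $K_2$-hypohamiltonian graph has a hamiltonian vertex-deleted subgraph, so that no such graph is bipartite. Finally, we show that in cubic $K_2$-hypohamiltonian graphs the proportion of non-hamiltonian vertex-deleted subgraphs can be arbitrarily close to $1$; the previous bound was $1/4$.
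\end{abstract}

\section{Introduction}

A connected graph on at least two vertices is \emph{$K_1$-hamiltonian} if deleting any one vertex leaves a hamiltonian graph, and \emph{$K_2$-hamiltonian} if deleting both ends of any edge does. If such a graph is itself non-hamiltonian, it is called \emph{hypohamiltonian} or \emph{$K_2$-hypohamiltonian}, respectively. We call a graph with both properties, such as the Petersen graph, \emph{doubly hypohamiltonian}.

Gr\"unbaum~\cite{Gr74} conjectured that no planar graph is hypohamiltonian. Thomassen found counterexamples~\cite{Th76}, and later cubic ones~\cite{Th81}. Planar hypohamiltonian graphs are now known for every order $n\ge36$~\cite{Du26}, and planar $K_2$-hypohamiltonian graphs for every order $n\ge134$~\cite{GRZ}. Goedgebeur, Renders, Wiener, and Zamfirescu~\cite{GRWZ} proved that there are exponentially many planar doubly hypohamiltonian graphs. None of their examples is cubic. Their computations exclude cubic planar examples on at most 78 vertices, and they left the existence of larger ones open.

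In Section~\ref{sec:cubic} we settle this question by constructing a cubic planar doubly hypohamiltonian graph on 136 vertices. In Section~\ref{sec:orders} we obtain exponentially many such graphs for every sufficiently large even order. For every order $136+150t$, our graphs have cyclic edge-connectivity~5, the largest value possible for a cubic planar graph. McKay~\cite{Mc17} found the first cubic planar hypohamiltonian graphs with this connectivity. We know of no earlier infinite family of them, even without $K_2$-hamiltonicity: the family of girth~5 in~\cite{GZ18} is built with the dot product, which creates cyclic 4-edge-cuts.

Section~\ref{sec:exc} treats the opposite extreme. A vertex $v$ of a non-hamiltonian graph $G$ is \emph{exceptional} if $G-v$ is non-hamiltonian. It was asked in~\cite{GRWZ} whether all vertices of a $K_2$-hypohamiltonian graph can be exceptional. The recent counterexamples of Lin and Wang~\cite{LW26} to another conjecture of Gr\"unbaum show that they can. We prove that this never happens in a planar graph. We also determine the supremum $\rho_3$ of the proportion of exceptional vertices over all cubic $K_2$-hypohamiltonian graphs. Zamfirescu~\cite{Za21} proved $\rho_3\ge1/4$, and \cite{GRWZ} asks for an improvement. We show that $\rho_3=1$. Section~\ref{sec:last} lists open problems.

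We use one computer-assisted result, namely that the graph $G_{52}$ of~\cite{GRWZ} is doubly hypohamiltonian. All other path certificates are given explicitly, the longer ones in the Appendix.

We now fix our terminology. A \emph{defect} is a set consisting of one vertex or of two adjacent vertices. A \emph{pole} is a graph with five vertices $t_0,\dots,t_4$ of degree~2, its \emph{terminals}, whose other vertices are cubic. Indices of terminals are taken mod~5. In a \emph{plane pole} the terminals lie on the outer face in this order. To \emph{join} two poles is to add the five edges between terminals of equal index.

Let $X$ be a pole, possibly with some vertices deleted. A \emph{cover} of $X$ is a set of disjoint non-trivial paths which span $X$ and whose ends are terminals. The \emph{pattern} of a cover records the indices of the ends of each path, and $X$ \emph{has} the patterns of its covers. A pattern with one path is a \emph{single}. The single $ij$ is \emph{short} if $j=i\pm1$ and \emph{long} otherwise. A pattern with two paths is a \emph{double}; it misses one index. The doubles
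\[ 14|23,\qquad 12|34,\qquad 13|24 \]
and their rotations are called \emph{nested}, \emph{split}, and \emph{crossed}, respectively. A plane pole has no crossed double. When two poles are joined, two covers combine into one cycle exactly when their patterns are the same single, or are different doubles missing the same index.

\section{A cubic variation of a conjecture of Gr\"unbaum}\label{sec:cubic}

We shall join a pole that has only singles to a pole that has only doubles. As in Thomassen's constructions, unwanted patterns are excluded by Grinberg's Criterion~\cite{Gr68}: for a hamiltonian cycle of a plane graph, the sum of $|f|-2$ over the faces $f$ inside the cycle equals the corresponding sum outside.

\begin{lemma}\label{lem:grin}
Let $X$ be a plane pole whose inner faces have size $5$ or $8$, and whose outer face is bounded by a cycle which the terminals divide into five paths of length $\ell$. If $X$ has a long single, a nested double, or a split double, then $\ell\equiv0$, $1$, or $2\pmod3$, respectively.
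\end{lemma}

\begin{proof}
Close the cover to a hamiltonian cycle by new edges in the outer face: $t_0t_2$ for the pattern $02$; $t_1t_2$ and $t_3t_4$ for $14|23$; $t_2t_3$ and $t_4t_1$ for $12|34$. The inner faces of $X$ contribute $0$ mod~3, and the two faces at a new edge lie on different sides of the cycle. Thus, mod~3, the three cases give $2\ell-1\equiv3\ell-1$, $2(\ell-1)\equiv3\ell$, and $(\ell-1)+(2\ell-1)\equiv2\ell$.
\end{proof}

\begin{lemma}\label{lem:swap}
Let $x_0x_1x_2x_3x_4$ be a $5$-cycle in a pole $X$. Every cover of $X-x_0-x_1$ can be turned into a cover of $X-x_3$ with the same pattern by changing only edges of this cycle.
\end{lemma}

\begin{proof}
The cover uses all remaining edges at $x_2$ and $x_4$, so it contains $x_2x_3x_4$. Replace this subpath by $x_2x_1x_0x_4$.
\end{proof}

Our first building block is the plane pole $K$ obtained from the dodecahedron by deleting the vertices of a face. It consists of the cycles $j_0h_0j_1h_1\dots j_4h_4$ and $k_0\dots k_4$ and the edges $j_ik_i$. Its terminals are the $h_i$.

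\begin{lemma}\label{lem:K}
The patterns of $K$ are the short singles and the split doubles. Both $K-h_0-j_0$ and $K-j_0-k_0$ have a nested double. Both $K-k_0-k_1$ and $K-h_0$ have the long singles $13$ and $24$.
\end{lemma}

\begin{proof}
Apply Lemmas~\ref{lem:grin} and~\ref{lem:swap} and the dihedral symmetry of $K$ to the following covers.
\[
\begin{array}{ll}
K: & h_0j_0k_0k_4k_3k_2k_1j_1h_1j_2h_2j_3h_3j_4h_4\\
K: & h_4j_0h_0j_1k_1k_0k_4j_4h_3,\quad h_1j_2k_2k_3j_3h_2\\
K-h_0-j_0: & h_1j_1k_1k_0k_4j_4h_4,\quad h_2j_2k_2k_3j_3h_3\\
K-j_0-k_0: & h_0j_1k_1k_2k_3k_4j_4h_4,\quad h_1j_2h_2j_3h_3\\
K-k_0-k_1: & h_4j_0h_0j_1h_1j_2k_2k_3k_4j_4h_3j_3h_2
\end{array}
\]
\end{proof}

The second building block is a plane annulus $M$ on 70 vertices. For each $i\in\mathbb Z_5$ it has vertices $p,q,Q,r,R,s,S,u,v,V,w,z,Z,g$ with index $i$. Among the vertices of equal index it has the edges
\[ pq,\ pQ,\ qr,\ QR,\ rR,\ rs,\ RS,\ su,\ Su,\ sv,\ SV,\ uw,\ wz,\ wZ,\ zv,\ ZV,\ zg. \]
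Its other edges are $q_iQ_{i+1}$, $v_iV_{i+1}$, and $g_iZ_{i+1}$. The two boundary cycles of $M$ are $Q_0p_0q_0\dots Q_4p_4q_4$ and $Z_0w_0z_0g_0\dots Z_4w_4z_4g_4$. Between them lie the faces
\begin{gather*}
p_iq_ir_iR_iQ_i,\qquad r_is_iu_iS_iR_i,\qquad s_iu_iw_iz_iv_i,\qquad S_iu_iw_iZ_iV_i,\\
v_iz_ig_iZ_{i+1}V_{i+1},\qquad q_ir_is_iv_iV_{i+1}S_{i+1}R_{i+1}Q_{i+1}.
\end{gather*}
The vertices $p_i$ and $g_i$ have degree 2, all others are cubic, and every vertex lies on a pentagon. Besides the five rotations, $M$ has a reflection. It sends $g_i$ to $g_{-i-1}$, negates all other indices, and exchanges $q,r,s,v,z$ with $Q,R,S,V,Z$. Under these symmetries there are twelve orbits of edges. Below, ``line'' refers to the numbered certificates in Appendix~\ref{app:M}, which we rotate and reflect freely.

Let $U$ be obtained from $K\cup M$ by adding the edges $e_i:=g_ih_i$. The five new faces are octagons. Thus $U$ is a plane pole on 85 vertices, with terminals $p_i$ and dihedral symmetry, to which Lemma~\ref{lem:grin} applies with $\ell=3$.

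\begin{lemma}\label{lem:U}
The pole $U$ has all ten singles and no double. For every defect $\Delta$, the graph $U-\Delta$ has a double, and $U-p_i$ has a nested double. All these covers can be chosen to contain $e_0$ or $e_1$.
\end{lemma}

\begin{proof}
Doubles are excluded by Lemma~\ref{lem:grin}. The singles come from lines 1 and 2, where we replace the jumps by a split double of $K$.

Suppose that $\Delta$ consists of the ends of an edge. For an edge of $M$, use lines 7--18 and a split double of $K$. For an edge of type $hj$ or $jk$, use line 5 and a nested double of $K-\Delta$. All covers so far contain four of the edges $e_i$.

For the edge $k_ik_{i+1}$ use line 3, and for $g_ih_i$ use line 6. By Lemma~\ref{lem:K} and symmetry, in both cases we may choose whether to pass through $e_{i+1},e_{i+3}$ or through $e_{i+2},e_{i+4}$. One of these choices contains $e_0$ or $e_1$.

Every vertex of $U$ lies on a pentagon containing no $e_i$, so Lemma~\ref{lem:swap} handles the deletion of one vertex. Applied to line 11, it gives a nested double of $U-p_0$.
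\end{proof}

The third building block is the plane pole $D$ on the vertices $1,\dots,51$ with terminals $t_i=3i+1$, $0\le i\le4$. It consists of the concentric cycles $(1,\dots,15)$, $(16,\dots,33)$, $(34,\dots,47)$ and the edges
\begin{center}
2--16, 3--19, 5--20, 6--22, 8--23, 9--26, 11--27, 12--29, 14--30, 15--33,\\
17--34, 18--37, 21--38, 24--39, 25--42, 28--43, 31--44, 32--47,\\
35--48, 46--48, 36--49, 40--49, 41--50, 45--50, 48--51, 49--51, 50--51.
\end{center}
Adding a vertex adjacent to the five terminals gives the graph $G_{52}$ of \cite[Figure~5]{GRWZ}. It was shown in \cite[Section~3.3]{GRWZ} that $G_{52}$ is doubly hypohamiltonian.

\begin{lemma}\label{lem:D}
The pole $D$ has no single, but $D-\Delta$ has a single for every defect $\Delta$. Moreover, $D$ has all nested and all split doubles, and every $D-t_i$ has a split double.
\end{lemma}

\begin{proof}
Singles correspond to cycles through the added vertex of $G_{52}$, which proves the first sentence. The doubles are listed in Appendix~\ref{app:D}.
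\end{proof}

To control cyclic connectivity, attach a half-edge to each vertex of degree 2 in a plane pole or in $M$. The half-edges divide each face containing them into five \emph{boundary faces}. The \emph{face graph} has the faces as vertices, and one edge for each edge or half-edge separating two faces. Call a cubic plane graph, or such a piece, \emph{firm} if its face graph is simple, has no induced 4-cycle, and has no triangles except those formed by the three faces at a vertex. Minimal edge-cuts correspond to cycles of the dual, so a connected cubic plane graph of girth 5 is firm if and only if it is cyclically 5-edge-connected.

\begin{lemma}\label{lem:firm}
The pieces $K$, $D$, and $M$ are firm. Firmness is preserved by deleting the vertices of a facial pentagon from a cubic plane graph of girth $5$. It is also preserved by joining two firm pieces, provided one of the two boundaries used is a boundary of a copy of $M$.
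\end{lemma}

\begin{proof}
Deleting a facial pentagon deletes one vertex of the face graph. Joining $K$ or $D$ to a 5-cycle gives a cubic plane graph with all faces of size 5 or 6. Such graphs (fullerenes) are cyclically 5-edge-connected~\cite{Do03}, so $K$ and $D$ are firm.

From the list of faces of $M$ one reads off that its face graph is simple, that three pairwise adjacent faces meet at a vertex, and that any two common neighbours of two non-adjacent faces are adjacent. So $M$ is firm. Also, no inner face of $M$ is adjacent to two non-consecutive boundary faces of the same boundary.

Joining glues two face graphs along a 5-cycle which is induced in both. Hence every triangle lies in one of them. An induced 4-cycle lying in neither would consist of two non-consecutive vertices of the 5-cycle and one further vertex from each side. We have just excluded this on the side of $M$.
\end{proof}

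\begin{theorem}\label{thm:136}
The graph $G_{136}$ obtained by joining $U$ and $D$ is cubic, planar, cyclically $5$-edge-connected, and doubly hypohamiltonian. Moreover, for every defect $\Delta$, some hamiltonian cycle of $G_{136}-\Delta$ contains $e_0$ or $e_1$.
\end{theorem}

\begin{proof}
The graph is cubic and planar by construction, and firm by Lemma~\ref{lem:firm}. It is non-hamiltonian because $U$ has no double and $D$ has no single. For the rest we use Lemmas~\ref{lem:U} and~\ref{lem:D}. If $\Delta$ lies in $D$, then $D-\Delta$ has a single, and $U$ has the same one. If $\Delta$ lies in $U$, then $U-\Delta$ has a double, and $D$ has a different one missing the same index. If $\Delta=\{p_i,t_i\}$, we combine the nested double of $U-p_i$ with the split double of $D-t_i$. In each case the cover on the side of $U$ can be chosen to contain $e_0$ or $e_1$.
\end{proof}

\section{Orders}\label{sec:orders}

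We enlarge $G_{136}$ by two operations. The first replaces a pentagon. It is in the spirit of Thomassen's operation on quadrilaterals~\cite{Th81} and of Zamfirescu's operation on extendable 5-cycles~\cite{Za21}. Unlike the latter, it needs no additional hypothesis on the pentagon.

Take $U$ and a new copy of $M$, and add an edge between the two copies of $p_i$ for each $i$. The five new faces are octagons. The result is a plane pole $W$ on 155 vertices, whose terminals are the vertices $g_i$ of the new copy. It has dihedral symmetry, and Lemma~\ref{lem:grin} applies to it with $\ell=4$.

\begin{lemma}\label{lem:W}
The patterns of $W$ are the short singles and the nested doubles. For every defect $\Delta$, the graph $W-\Delta$ has a long single. After deleting the terminal $g_0$, both $14$ and $12|34$ occur.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:grin} excludes the other patterns. Recall that $U$ has all singles. Hence line 19 gives a short single of $W$. Closing line 1 through $U$ and removing its jumps gives a nested double. Lines 20 and 21 give the last assertion.

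Every vertex of $W$ lies on a pentagon, so by Lemma~\ref{lem:swap} we may assume that $\Delta$ consists of the ends of an edge. For an edge of the new copy of $M$, use lines 23--34 and a single of $U$. For an edge between the two copies of $p_i$, use line 22 and the nested double of $U-p_i$. For an edge of $U$, the graph $U-\Delta$ has a double. It closes a rotation of line 3 or line 4 to a cycle, and removing the jump leaves a long single.
\end{proof}

\begin{lemma}\label{lem:replace}
Let $H$ be a cubic plane doubly hypohamiltonian graph of girth $5$, and let $\Pi=x_0\dots x_4$ be a facial pentagon. The graph $H'$ obtained by joining $H-V(\Pi)$ and $W$ is a cubic plane doubly hypohamiltonian graph of girth $5$ and order $|V(H)|+150$. If $H$ is cyclically $5$-edge-connected, then so is $H'$.
\end{lemma}

\begin{proof}
Regarded as a pole, $\Pi$ has the same patterns as $W$. So $H'$ is non-hamiltonian, and $H'-\Delta$ is hamiltonian for every defect $\Delta$ disjoint from $W$.

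A hamiltonian cycle of $H-x_i-x_{i+1}$ contains $x_{i+2}x_{i+3}x_{i+4}$. Hence $H-V(\Pi)$ has all long singles, and Lemma~\ref{lem:W} handles the defects inside $W$.

Finally, let $\Delta=\{g_0,y\}$, where $y$ is the neighbour of $x_0$ outside $\Pi$. A hamiltonian cycle of $H-x_0-y$ meets the path $x_1x_2x_3x_4$ in the pattern $14$ or $12|34$, and $W-g_0$ has both. The last assertion follows from Lemma~\ref{lem:firm}.
\end{proof}

The second operation is a version of Chv\'atal's flip-flop construction~\cite{Ch73}, which also underlies the cells of~\cite{GRWZ}. Put $C:=G_{136}-e_0-e_1$. The vertices $g_0,g_1,h_1,h_0$ lie in this order on a face of $C$. Take copies $C^i$ of $C$ for $i\in\mathbb Z_k$, and add for each $i$ the \emph{link} consisting of the edges $g_0^ih_0^{i+1}$ and $g_1^ih_1^{i+1}$. This gives a cubic plane graph $\Gamma_k$ of girth 5 and order $136k$, with $\Gamma_1=G_{136}$.

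\begin{lemma}\label{lem:ring}
For every odd $k$, the graph $\Gamma_k$ is doubly hypohamiltonian.
\end{lemma}

\begin{proof}
Let $k\ge3$, and let $X:=G_{136}-V(K)$, a plane pole with terminals $g_i$. Closing lines 3 and 5 through $D$ and removing the jumps shows that $X$ has all long singles and all split doubles. We deduce four facts.

\smallskip\noindent
(a) \emph{$C$ has a hamiltonian $h_1g_0$-path and a hamiltonian $h_0g_1$-path.} Combine the single $12$ of $K$ with the single $20$ of $X$, or $04$ with $41$.

\smallskip\noindent
(b) \emph{$C-h_0$ has a hamiltonian $h_1g_0$-path, and $C-h_1$ has a hamiltonian $h_0g_1$-path.} Combine $13$ in $K-h_0$ with $30$ in $X$, or $03$ in $K-h_1$ with $31$ in $X$.

\smallskip\noindent
(c) \emph{$C$ is spanned by disjoint $h_0g_0$- and $h_1g_1$-paths.} Use the split double $40|12$ in both $K$ and $X$, together with $e_4$ and $e_2$.

\smallskip\noindent
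(d) \emph{$C$ has no hamiltonian $g_0g_1$-path.} By Lemma~\ref{lem:K}, such a path would meet $K$ in the single $23$ or $34$. Replacing this by the split double $01|23$ or $01|34$ and adding $e_0,e_1$ would give a hamiltonian cycle of $G_{136}$.

\smallskip
Suppose that $\Gamma_k$ has a hamiltonian cycle. The numbers of edges it uses in the links all have the same parity. If it uses one edge of each link, it meets each copy in a hamiltonian $h_ag_b$-path. Here $a\ne b$, as $G_{136}$ is non-hamiltonian. So the index alternates, contradicting that $k$ is odd. By~(d), no link is unused. Thus all link edges are used, and each copy is spanned by two paths. These join $h_0$ to $g_0$ and $h_1$ to $g_1$, since any other pairing makes $G_{136}$ hamiltonian. But then we have two cycles, a contradiction.

Now let $\Delta$ be a defect inside one copy. Take a hamiltonian cycle of $G_{136}-\Delta$ as in Theorem~\ref{thm:136}. If it contains exactly one of $e_0,e_1$, replace that edge by a path through the other $k-1$ copies, using (a) and the fact that $k-1$ is even. If it contains both, replace them by two paths using (c).

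Finally, let $\Delta=\{g_0^i,h_0^{i+1}\}$; the other link edge is treated in the same way. By Theorem~\ref{thm:136}, $G_{136}-g_0$ has a hamiltonian cycle through $e_1$. So we may traverse $C^i-g_0^i$ from $h_1$ to $g_1$. We then traverse $C^{i+1}-h_0^{i+1}$ from $h_1$ to $g_0$ by (b). The remaining $k-2$ copies take us from $h_0$ to $g_1$ by (a), which closes the cycle.
\end{proof}

\begin{theorem}\label{thm:orders}
Let $n=136k+150t$, where $k\ge1$ is odd and $t\ge0$. Then there are at least $2^{\lfloor t/3\rfloor}/(6n)$ pairwise non-isomorphic cubic planar doubly hypohamiltonian graphs of order $n$. If $k=1$, they can be chosen cyclically $5$-edge-connected.
\end{theorem}

\begin{proof}
Put $a:=\lfloor t/3\rfloor$ and $m:=t-a\ge2a$. Starting from $\Gamma_k$, apply Lemma~\ref{lem:replace} $m$ times, always to a pentagon $r_0s_0u_0S_0R_0$ in an intact copy of $M$. Each step adds a copy of $K$, which stays intact. Now choose $a$ of these $m$ copies and apply Lemma~\ref{lem:replace} to their central pentagons $k_0\dots k_4$. Each of the $\binom ma\ge2^a$ choices gives a plane graph of order $n$ with the required properties.

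All these graphs contain the subgraph $L$ obtained by deleting the $m$ central pentagons. It is connected, since the neighbours of each such pentagon lie on a 10-cycle in $L$. Fix a directed edge of $L$ as a root. An orientation-preserving isomorphism between two of our plane graphs which fixes the root must fix $L$ pointwise. The components outside $L$ have order 5 or 155, so the two choices coincide.

Hypohamiltonian graphs are 3-connected, so by Whitney's theorem their plane embeddings are unique up to reflection. Each isomorphism class therefore accounts for at most $6n$ rooted plane graphs, and the bound follows.
\end{proof}

\begin{corollary}\label{cor:all}
For every even $n\ge20\,264$ there is a cubic planar hypohamiltonian $K_2$-hamiltonian graph of order $n$. For even $n\to\infty$, the number of such graphs is $2^{\Theta(n)}$.
\end{corollary}

\begin{proof}
The odd numbers $k\le149$ represent all residues mod~75, and $\gcd(68,75)=1$. So one of them satisfies $136k\equiv n\pmod{150}$. As $136\cdot149=20\,264$, Theorem~\ref{thm:orders} applies. The upper bound holds because there are only $2^{O(n)}$ planar maps with $3n/2$ edges~\cite{Tu63}.
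\end{proof}

\section{Exceptional vertices}\label{sec:exc}

\subsection{The planar case}

The graphs above have no exceptional vertices. In the plane, the opposite extreme cannot occur.

\begin{theorem}\label{thm:circ}
Every planar $K_2$-hypohamiltonian graph of order $n$ has a cycle of length $n-1$.
\end{theorem}

\begin{proof}
Let $G$ be a plane counterexample. Like every $K_2$-hypohamiltonian graph, it is 3-connected~\cite{GRWZ}, so its faces are bounded by induced cycles. Let $uxy$ be a path, and let $\mathfrak h$ be a hamiltonian cycle of $G-x-y$. Then
\begin{equation}\label{eq:out}
\text{both neighbours of $u$ on $\mathfrak h$ lie outside $N(x)\cup N(y)$,}
\end{equation}
since otherwise we could insert $x$, or both $x$ and $y$, into $\mathfrak h$. Consequently, a cubic vertex lies on no triangle, a vertex of degree 4 does not lie on two consecutive triangular faces, and a vertex of degree 5 does not lie on three consecutive triangular faces.

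Call an ordered pair $(u,x)$ of adjacent vertices \emph{tight} if $u$ has at most two neighbours outside $N[x]$. By \eqref{eq:out}, these are then the two neighbours of $u$ on $\mathfrak h$, for every choice of $y$. In particular, $ux$ lies on no quadrangular face $uxyz$, as $z\in N(y)\setminus N[x]$.

On a pentagonal face $uxyzw$, the pairs $(u,x)$ and $(z,y)$ are not both tight. Otherwise $\mathfrak h$ would contain $uwz$, which we could replace by $uxyz$. Hence at most five of the ten ordered pairs of adjacent vertices on a pentagonal face are tight.

Give the corner of a face $f$ at a vertex $u$ the weight $60$ if $|f|=3$, $90$ if $|f|=4$, and $120$ if $|f|\ge6$. If $|f|=5$, give it the weight $90+15\tau$, where $\tau$ is the number of edges $ux$ of $f$ with $(u,x)$ tight. The weights on each face $f$ sum to at most $180(|f|-2)$.

We claim that the weights at each vertex $u$ sum to at least $360$. If $u$ is cubic, all pairs $(u,x)$ are tight, so all three corners have weight 120. Suppose that $u$ has degree 4. A triangular corner has weight $90-30$. Its two edges give tight pairs, and the other face at each of them has size at least 5 and gains at least 15 from that edge. If $u$ has degree 5, at most three corners are triangular, and $3\cdot60+2\cdot90=360$. For larger degrees the claim is clear.

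With $m$ edges and $\varphi$ faces we obtain $360n\le180(2m-2\varphi)$, contradicting Euler's formula.
\end{proof}

A bipartite graph cannot have cycles of both lengths $n-1$ and $n-2$. This gives the following statement, which was verified in~\cite{GRWZ} for up to 32 vertices.

\begin{corollary}
Every planar bipartite $K_2$-hamiltonian graph is hamiltonian.
\end{corollary}

\subsection{The cubic case}

We now drop planarity. We shall connect two poles having only nested doubles by a long bipartite tube. The pole is derived from Isaacs' flower snark $J_5$ by dot products with the Petersen graph~\cite{Is75}.

Let $Y$ be the Petersen graph minus two adjacent vertices. Let $a,b$ be the remaining neighbours of one deleted vertex, and $c,d$ those of the other. We speak of patterns of $Y$ with respect to these four terminals. The Petersen graph is doubly hypohamiltonian and 3-arc-transitive, and each of its edges joins two disjoint 5-cycles. This gives the following.

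\smallskip\noindent
(Y1) The patterns of $Y$ are $ab$, $cd$, and $ab|cd$.\\[1mm]
(Y2) After deleting two adjacent vertices, $Y$ has a pattern not listed in (Y1).\\[1mm]
(Y3) $Y-a$ has the pattern $bd$, and symmetrically for the other terminals.

\smallskip
Let $F_0$ be the pole formed by the cycle $x_0\dots x_4y_0\dots y_4$ and terminals $o_i$ adjacent to $x_i$ and $y_i$. A \emph{link} of $F_0$ is a pair of antipodal edges $\alpha\beta,\gamma\delta$ of the 10-cycle, where $\alpha$ is antipodal to $\gamma$. Replace each of the five links by a copy of $Y$ and the edges $\alpha a,\beta b,\gamma c,\delta d$. This gives a pole $F$ on 55 vertices, to which all symmetries of the 10-cycle extend.

\begin{lemma}\label{lem:F}
The patterns of $F$ are the five nested doubles. After deleting any two adjacent vertices, $F$ has a double which is not nested. The graph $F-o_0$ has the single $14$.
\end{lemma}

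\begin{proof}
By (Y1), covers of $F$ correspond to covers of $F_0$ which meet every link. Consider such a cover. If $o_i$ is not an end, each of the two links at $\{x_i,y_i\}$ carries one edge, and the path switches through $o_i$ to the antipodal side of the 10-cycle. If $o_i$ is an end, these two links carry three edges in total. So the ends come in pairs $o_i,o_{i+1}$, separated by a link carrying two edges and flanked by links carrying one. At such a pair there are two possibilities. Either the arriving path continues along the 10-cycle, or it stops at $o_{i+1}$ and the path from $o_i$ continues on the antipodal side, which we also count as a switch.

After five links we are back at the edge where we started, so the number of switches is odd. An odd number of terminals are not ends. Hence the second possibility occurs an even number of times. If it never occurred, the cover would contain a cycle. So it occurs twice, and the pattern is nested.

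The covers below prove the remaining assertions. A dash denotes a passage through an intact copy of $Y$, and $*$ a passage through a copy from which vertices were deleted.
\[
\begin{array}{ll}
F: & o_1y_1\z y_2\z y_3\z y_4o_4,\quad o_2x_2\z x_1\z x_0o_0y_0\z x_4\z x_3o_3\\
F-o_0: & o_1y_1\z y_0\z x_4\z x_3o_3y_3\z y_2o_2x_2\z x_1\z x_0\z y_4o_4\\
F-o_0-y_0: & o_1y_1\z y_2o_2,\quad o_3y_3\z y_4\z x_0\z x_1\z x_2\z x_3\z x_4o_4\\
F-y_0-y': & o_0x_0\z x_1\z x_2o_2,\quad o_1y_1\z y_2\z y_3o_3x_3\z x_4*y_4o_4\\
ad\text{ or }bc: & o_1y_1\z y_2o_2,\quad o_3y_3\z y_4*y_0o_0x_0\z x_1\z x_2\z x_3\z x_4o_4\\
ac\text{ or }bd: & o_1y_1\z y_0o_0x_0\z x_1\z x_2\z x_3o_3,\quad o_2y_2\z y_3\z y_4*x_4o_4\\
ad|bc: & o_1y_1*x_2o_2,\quad o_3x_3\z x_4\z y_0o_0x_0\z x_1*y_2\z y_3\z y_4o_4\\
ac|bd: & o_1y_1*x_1\z x_0o_0y_0\z x_4\z x_3o_3,\quad o_2x_2*y_2\z y_3\z y_4o_4
\end{array}
\]
In the fourth row, $y'$ is the neighbour of $y_0$ in the copy of $Y$ adjacent to $x_4$ and $y_0$, and we use (Y3). Up to symmetry, the last four rows treat all patterns that can arise in (Y2).
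\end{proof}

\begin{theorem}\label{thm:rho}
For every $m\ge1$ there is a cubic $K_2$-hypohamiltonian graph of order $110+20m$ in which at most $110$ vertices are not exceptional. In particular, $\rho_3=1$.
\end{theorem}

\begin{proof}
Take $2m$ cycles $N_1,\dots,N_{2m}$, each with vertices $0,1,\dots,9$ in this order. Call even vertices \emph{entries} and odd vertices \emph{exits}. For $0\le i\le4$, join exit $2i+1$ of $N_\ell$ to entry $2i$ of $N_{\ell+1}$. Join $o_i$ in one copy of $F$ to entry $2i$ of $N_1$, and $o_i$ in a second copy to exit $2i+1$ of $N_{2m}$. Call the resulting cubic graph $G$. Number the 5-edge-cuts formed by the joining edges $0,\dots,2m$ from left to right.

Disjoint non-trivial paths spanning $N_\ell$ have equally many ends at entries and at exits. Suppose that a double missing entry 0 arrives from the left. Up to reflection, the missing exit is 1, 3, or 5, and the paths in $N_\ell$ are respectively
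\[ 9012,\,34,\,56,\,78;\qquad 901,\,234,\,56,\,78;\qquad 901,\,23,\,456,\,78. \]
The first system exchanges nested and split doubles. Each of the other two either does the same or closes a cycle. By Lemma~\ref{lem:F} and induction, the left side of cut $\ell$ has exactly the five nested doubles if $\ell$ is even, and exactly the five split doubles if $\ell$ is odd. By symmetry, the same holds for its right side. So $G$ is non-hamiltonian.

Now delete the ends of an edge. If the edge lies in a copy of $F$, then Lemma~\ref{lem:F} gives a hamiltonian cycle. If it lies in $N_\ell$, we may assume that it is $01$. The paths $23,45,67,89$ preserve the kind of a double, so again we obtain a hamiltonian cycle.

By symmetry, it remains to consider the edge of cut $\ell<2m$ at entry 0 of $N_{\ell+1}$. If $\ell$ is even, the paths $12,34567,89$ combine with a split double on the right of cut $\ell+1$. This gives the single $14$ on the right of cut $\ell$. If $\ell$ is odd, the paths $12,345,6789$ combine with a nested double. This gives the single $13$, and by reflection also $24$. The left side of cut $\ell$ has the same singles, by the same argument if $\ell>0$ and by Lemma~\ref{lem:F} if $\ell=0$. Thus $G$ is $K_2$-hamiltonian.

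Finally, the cycles $N_\ell$ together induce a bipartite graph whose classes are the entries and the exits. A cycle containing all vertices of both copies of $F$ uses four edges of cut 0 and four edges of cut $2m$. It therefore contains equally many entries and exits. Hence all $20m$ vertices of the cycles $N_\ell$ are exceptional.
\end{proof}

\section{Concluding remarks}\label{sec:last}

\noindent\textbf{1. Cyclic connectivity.} For $k\ge3$, the graph $\Gamma_k$ has cyclic 4-edge-cuts, so we obtain cyclic edge-connectivity 5 only for $n\equiv136\pmod{150}$. We were not able to decide whether it can be achieved for all sufficiently large even $n$.

\smallskip\noindent\textbf{2. Small orders.} By~\cite{GRWZ} and Theorem~\ref{thm:136}, the smallest cubic planar doubly hypohamiltonian graph has between 80 and 136 vertices. We have not tried to optimise the threshold in Corollary~\ref{cor:all}.

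\smallskip\noindent\textbf{3. Exceptional vertices.} Is the supremum $\rho_3=1$ attained? By Theorem~\ref{thm:circ}, it is not attained by a planar graph. We do not know whether planar graphs can approach it.

\appendix
\section{Appendix}

\subsection{Certificates for the annulus $M$}\label{app:M}

Each line describes one path, or two paths separated by a semicolon. A digit is the index of the letters following it; for example, \texttt{3pq 4Qp} is the path $p_3q_3Q_4p_4$. The symbol \verb|~| is a \emph{jump}, that is, an auxiliary edge to be replaced by a path outside $M$. Each line contains every vertex of $M$ exactly once, except for the deleted vertices shown in the second column.

In lines 1--18, the ends are vertices $p_i$ and the jumps join vertices $g_i$. Lines 1 and 2 give a short and a long single, and the other lines give doubles. The double is split in line 3 and nested in lines 4 and 11. The jumps form a long single in lines 3, 4, and 6, a nested double in line 5, and a split double otherwise. Lines 7--18 represent the twelve orbits of edges.

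{\footnotesize
\begin{verbatim}
 1  none   2pqrRQ 1qpQRrsuSV 0vzwusrqpQRSVZ 4gzvsuwZVSRrqpQ 3qrsvzg ~
           2gzwZ 1g ~ 0g 1Zwzv 2VSusv 3VZwuSRQp
 2  none   4pqrsvzg 0ZVSRQpqrsuwzv 1VSusrRQpq 2QRrsuSV 1vzwZ 0g ~
           1g 2Zwzv 3VZ 2g ~ 3gzwuSRrsv 4VZwuSRQ 3qpQ 2qp
 3  none   0pq 1QpqrRSV 0vsrRQ 4qrsvzg 0ZVSuwzg 1Zwusvzg ~
           3gzwZ 2gzv 3VSusv 4VZwuSRQp ; 2pQRSVZwusrq 3QRrqp
 4  none   1pQRrq 2QRSuwZV 1vsuSV 0vzg 1Zwzg ~ 3g 4Zwzg 0ZwusrqpQRSV
           4vsuSV 3vzwusrq 4QRrqp ; 2pqrsvzg 3ZVSRQp
 5  none   1pq 2QRrsvzwuSVZ 1g ~ 4g 0Zwusvzg 1ZVSuwzvsrRQ 0qrRSV
           4vzwusrRSVZ 3g ~ 2g 3ZVSuwzvsrRQ 2qp ; 3pq 4Qpq 0Qp
 6  g0     4pQ 3qpQ 2qrRSVZwusvzg 3ZVSRrsuwzv 4VSRrq 0QRrsvzwuSVZ
           4gzvsuwZ 3g ~ 1gzvsuwZVSRrq 2Qp ; 0pq 1Qp
 7  p0 q0  2pq 3QRrsv 4VSRrq 0QRrsuSVZwzv 1VZ 0g ~ 4gzvsuwZ 3gzwuSVZ 2g ~
           1g 2ZVSuwzvsrRQ 1qrsvzwuSRQp ; 3pq 4Qp
 8  s0 u0  line 7 with 0QpqrRSVZwzv in place of 0QRrsuSVZwzv
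 9  q0 Q1  1pq 2QRrsuSV 1vzwusrRSVZ 0g ~ 1g 2Zwzv 3VZ 2g ~
           3gzwuSRrsv 4VZwuSRQ 3qpQ 2qp ; 4pqrsvzg 0ZVSuwzvsrRQp
10  q0 r0  0pQRSVZwusvzg ~ 4gzvsuwZ 3gzwuSVZ 2g ~ 1gzv 2VZwzvsuSRrq
           3QRrsv 4VSRrqpQ 3qp ; 1pQRSVZwusrq 2Qp
11  r0 R0  1pq 2QRrsvzwuSVZ 1g ~ 2g 3ZVSuwzg 4Zwzv 0VSusvzwZ 4g ~
           0g 1ZVSuwzvsrRQ 0qpQ 4qp ; 2pq 3QRrsv 4VSusrRQ 3qp
12  z0 v0  line 11 with 0VSRrsuwZ in place of 0VSusvzwZ
13  w0 Z0  1pQ 0qpQRrsuSV 4vzg ~ 0gzv 1VZwzvsuSRrq 2QRrsvzwuSVZ 1g ~
           2g 3ZVSuwzg 4Zwusrqp ; 2pq 3QRrsv 4VSRQ 3qp
14  r0 s0  line 13 with 0qpQRSuwZV in place of 0qpQRrsuSV
15  s0 v0  3pQ 2qrRSusv 3VZwzg ~ 2gzwZV 1vzg ~ 0gzwuSRrqpQ 4qrRSusv
           0VZ 4gzwZV 3vsuSRrq 4Qp ; 1pQRSVZwusrq 2Qp
16  v0 V1  2pQ 1qrsvzg ~ 2gzvsuwZVSRrq 3QRrsuSVZwzv 4VZ 3g ~
           4g 0ZVSRQpqrsuwzg 1ZwuSRQp ; 3pq 4QRSuwzvsrqp
17  u0 w0  1pQRSVZwusrq 2QRSuwZV 1vzg ~ 0gzvsrqpQRSVZ 4g ~
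           3g 4ZV 3vzwusrq 4QRSuwzvsrqp ; 2pqrsvzg 3ZVSRQp
18  z0 g0  2pQ 1qrsvzg ~ 2gzvsuwZVSRrq 3QRrsuSVZwzv 4VSusrRQ 3qp ;
           4pq 0QpqrRSV 4vzwZ 3g ~ 4g 0Zwusv 1VZwuSRQp
\end{verbatim}
}

In lines 19--34, the ends are vertices $g_i$ and the jumps join vertices $p_i$. Line 19 gives a short single, line 21 gives $12|34$, and the other lines give long singles. The jumps form a nested double in line 22 and a single otherwise. Lines 23--34 represent the twelve orbits of edges.

{\footnotesize
\begin{verbatim}
19  none   0g 1ZV 0vzwZVSusrRQpq 1Qpq 2QRSV 1vsrRSuwzg 2Zwusrqp ~
           3pQRrq 4QpqrRSV 3vsuSV 2vzg 3Zwzg 4Zwusvzg
20  g0     1g 2ZV 1vzwZVSusrRQpq 2Qpq 3QRSV 2vsrRSuwzg 3Zwusrqp ~
           4pQRrq 0QpqrRSusvzwZV 4vsuSV 3vzg 4Zwzg
21  g0     1g 2ZV 1vzwZVSusrRQpq 2QRSuwzvsrqp ~ 3pQRSVZ 2g ;
           3g 4ZV 3vzwusrq 4Qpq 0QpqrRSusvzwZV 4vsrRSuwzg
22  p0     0g 1ZwuSV 0vzwusrq 1QRrsvzg 2ZVSuwzvsrRQ 1qp ~ 4pQ 3qp ~
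           2pq 3QRrsv 4VSRrq 0QRSVZ 4gzvsuwZ 3gzwuSVZ 2g
23  p0 q0  0g 1ZwusrqpQRSV 0vzwZ 4gzv 0VSusrRQ 4qrsuwZVSRQp ~
           2pQRrq 3QpqrRSV 2vsuSV 1vzg 2Zwzg 3Zwusvzg
24  s0 u0  line 23 with 0VSRrqpQ in place of 0VSusrRQ
25  q0 Q1  0g 1ZVSRrqp ~ 0pQRrsvzwuSVZ 4gzvsuwZ 3gzwuSRrsv 4VSRrqpQ
           3qpQ 2qpQRrsuSV 1vsuwzg 2Zwzv 3VZ 2g
26  q0 r0  1g 2ZwusrqpQRSV 1vzwusrqpQRSVZ 0gzvsuwZVSRQp ~
           3pQRrq 4QpqrRSV 3vsuSV 2vzg 3Zwzg 4Zwusvzg
27  r0 R0  0g 1ZVSRrqpQ 0qpQ 4qrRQp ~ 3pqrRQ 2qpQRrsuSV 1vsuwzg 2Zwzv
           3VSusv 4VSusv 0VSusvzwZ 4gzwZ 3gzwZ 2g
28  z0 v0  line 27 with 0VSRrsuwZ in place of 0VSusvzwZ
29  w0 Z0  4gzv 0VSusrRQpq 1QRrqp ~ 3pqrRQ 2qpQRrsuSV 1vsuSV 0vzg
           1Zwzg 2Zwzv 3VSusv 4VSRQpqrsuwZ 3gzwZ 2g
30  r0 s0  line 29 with 0VZwuSRQpq in place of 0VSusrRQpq
31  s0 v0  0gzwuSRrqpQ 4qrRQp ~ 1pQRSVZwusrq 2QpqrRSV 1vzg 2Zwusvzg
           3ZVSRQpqrsuwzv 4VSusv 0VZ 4gzwZ 3g
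32  v0 V1  4g 0ZVSRQpqrsuwzg 1ZwuSRQp ~ 4pqrsvzwuSRQ 3qpQRrsv 4VZ
           3gzwuSVZ 2gzvsuwZVSRrqpQ 1qrsvzg
33  u0 w0  0gzvsrqpQRSVZ 4gzvsuwZ 3gzv 4VSRrqpQ 3qrsuwZVSRQp ~
           1pQRSVZwusrq 2QpqrRSV 1vzg 2Zwusvzg
34  z0 g0  1gzvsrqpQRSuwZV 0vsuwZ 4gzv 0VSRrqpQ 4qrsuwZVSRQp ~
           2pQRSVZwusrq 3QpqrRSV 2vzg 3Zwusvzg
\end{verbatim}
}

\subsection{Certificates for Lemma~\ref{lem:D}}\label{app:D}

The pole $D$ has a reflection sending $t_i$ to $t_{-i}$. It fixes $1,48,51$ and exchanges $49$ with $50$. It maps $x$ to $17-x$ for $2\le x\le15$, to $49-x$ for $16\le x\le33$, and to $81-x$ for $34\le x\le47$. So the following nine covers suffice. The letters abbreviate subpaths, and the first two columns give the deleted vertex and the pattern.

{\footnotesize
\begin{verbatim}
A = 32 47 34 35 36 49 51 48 46 45 50 41 40 39       B = 25 42 43 44 31
E = 32 47 34 35 36 49 40 41 50 51 48 46 45 44 31    C = 38 37 18 17 16

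none  12|34  4 3 19 20 5 6 7 ;
             10 11 12 29 28 27 26 9 8 23 22 21 C 2 1 15 33 A 24 B 30 14 13
none  14|23  4 5 6 22 21 20 19 3 2 1 15 14 13 ;
             7 8 23 24 39 C 33 E 30 29 12 11 27 28 43 42 25 26 9 10
none  01|34  1 2 3 19 20 21 22 23 24 B A C 33 15 14 30 29 28 27 26 9 8 7 6 5 4 ;
             10 11 12 13
none  04|13  1 15 33 A C 2 3 19 20 21 22 23 24 B 30 14 13 ;
             4 5 6 7 8 9 26 27 28 29 12 11 10
none  01|23  4 3 19 20 5 6 22 21 C 2 1 ;
             10 9 26 B 30 29 28 27 11 12 13 14 15 33 A 24 23 8 7
none  12|03  4 3 19 20 5 6 7 ;
             10 11 12 13 14 15 33 A 24 B 30 29 28 27 26 9 8 23 22 21 C 2 1
t0    12|34  7 8 23 24 39 C 2 3 19 20 21 22 6 5 4 ;
             13 14 15 33 E 30 29 12 11 27 28 43 42 25 26 9 10
t1    04|23  1 2 3 19 20 5 6 22 21 C 33 15 14 30 29 28 27 11 12 13 ;
             10 9 26 B A 24 23 8 7
t2    01|34  1 15 33 A C 2 3 19 20 21 22 6 5 4 ;
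             10 11 12 29 28 27 26 9 8 23 24 B 30 14 13
\end{verbatim}
}

\end{document}
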